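\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Bohr radius of the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitary realizations are used to determine the Bohr radius of the
bidisk. It is the root of an explicit equation, and it is
approximately $0.3028$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Bohr's inequality \cite{Bohr}, in the sharp form due to M.~Riesz,
Schur, and F.~Wiener, states that
\[
  \sum_{k=0}^\infty |a_k|\,r^k \le 1, \qquad 0\le r\le \tfrac13,
\]
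whenever $\sum a_kz^k$ is bounded by one on the unit disk $\bbD$, and
that $\frac13$ cannot be increased. The {\bf Bohr radius} $K_d$ of
the polydisk is the largest $r$ such that
$\sum|a_\alpha|r^{|\alpha|}\le1$ whenever $\sum a_\alpha z^\alpha$ is
bounded by one on $\bbD^d$. The problem of finding $K_d$ goes back to
Boas and Khavinson \cite{BK}. Its order of magnitude was found by
Defant, Frerick, Ortega-Cerd\`a, Ouna\"\i es, and Seip \cite{DFOOS}, and
Bayart, Pellegrino, and Seoane-Sep\'ulveda \cite{BPS} proved that
$K_d\sim\sqrt{(\log d)/d}$. The value of $K_d$ has remained unknown
for every $d>1$. For $d=2$, Knese \cite{Knese} and Baran, Pikul,
Woerdeman, and Wojtylak \cite{BPWW} proved, respectively, that
\[
  K_2\ge 0.3006 \qquad\text{and}\qquad K_2<0.3177 .
\]
See also Allu, Manna, and Pal \cite{AMP} and the remark below. In
this paper we determine $K_2$.

\subsection{Realizations on the bidisk}
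By a theorem of Agler \cite{Agler} (see also \cite{AM}), every
analytic function $\varphi$ bounded by one on $\bbD^2$ has a
{\bf unitary realization}
\begin{equation}\label{real}
  \varphi(z)=D+CZ(I-AZ)^{-1}B,\qquad Z=z_1E_1+z_2E_2 .
\end{equation}
Here $E_1,E_2$ are the orthogonal projections of a Hilbert space
$\cH=\cH_1\oplus\cH_2$ onto its summands, and
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is unitary
on $\cH\oplus\bbC$. Anderson, Dritschel, and Rovnyak \cite{ADR}
estimated derivatives, and hence Taylor coefficients, by expanding
\eqref{real} in words in $A,E_1,E_2$ and using the orthogonality of
the ranges of $E_1$ and $E_2$ in place of the triangle inequality.
Knese's bound comes from a development of this idea, and it is our
starting point as well.

The new step is to keep track of what such estimates lose. The loss
is a sum of squares, and it controls the amount by which a realization
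differs from one with $\dim\cH=2$. We show that this loss always
exceeds anything that can be gained from the extra dimensions.

\subsection{A family of rational functions}
Let $\cP$ be the class of analytic functions $f$ on $\bbD^2$ with
$\re f>0$ and $f(0)=1$. For $0\le a\le1$ put $b=\sqrt{1-a^2}$ and
\begin{equation}\label{fa}
  f_a(z)=\frac{1+ib(z_1+z_2)-z_1z_2}{1-a(z_1+z_2)+z_1z_2}
  =1+2\sum_{m+n\ge1}c_{mn}z_1^mz_2^n .
\end{equation}
We shall see that $f_a\in\cP$. The coefficients are generated from
$c_{00}=1$ and $c_{10}=c_{01}=(a+ib)/2$ by
\begin{equation}\label{rec}
  c_{mn}=a(c_{m-1,n}+c_{m,n-1})-c_{m-1,n-1},\qquad m+n\ge2 .
\end{equation}
Terms with a negative index are always taken to be zero. Set
$N_k(a)=\sum_{m+n=k}|c_{mn}|$, and let $R$ be the unique number in
$(0,1)$ such that
\begin{equation}\label{R}
  \max_{0\le a\le1}\ \sum_{k=1}^\infty N_k(a)R^k=\frac12 .
\end{equation}
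Our result, Theorem~\ref{bohr}, is that
\[
  K_2=R .
\]
The proof includes the bounds $0.3026<R<0.30283$. A numerical
evaluation of \eqref{R}, which is not used in the proof, gives
$R\approx0.302825$, with the maximum near $a^2=0.6$.

\subsubsection*{Remark}
We recall that an upper bound $0.302825\ldots$ for $K_2$, obtained
from a rational function of degree one in each variable and attributed
to S.~Patel, was recorded in 2026 in the online collection
\cite{const}. We quote this from memory. It suggested that functions
of this degree might be extremal, and no novelty is claimed for the
inequality $K_2\le R$. The contribution of this paper is the reverse
inequality.

\medskip
In \S\ref{S:general} an arbitrary realization is compared with one of
dimension two. The coefficient problem for realizations of dimension
two is solved in \S\ref{S:two} by means of a Tur\'an-type inequality.
The two parts are combined in \S\ref{S:bohr}. Extremal functions and
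some remaining questions are the subject of \S\ref{S:remarks}.

\section{Estimates for the homogeneous parts of a realization}
\label{S:general}

We write each $f\in\cP$ as $f=1+2\sum_{k\ge1}p_k$, where $p_k$ is a
homogeneous polynomial of degree $k$. For a scalar polynomial $p$, let
$\|p\|_1$ be the sum of the moduli of its coefficients. Polynomials
with coefficients in $\cH$ are given the inner product of
$L^2(\bbT^2,\cH)$, so that
$\|\sum h_\alpha z^\alpha\|^2=\sum\|h_\alpha\|^2$. Since $E_1$ and
$E_2$ are complementary orthogonal projections, multiplication by $Z$
is an isometry for this norm. If $\chi$ is such a polynomial and
$v\in\cH$, then $\ip{\chi}{v}_\cH$ denotes the scalar polynomial
$z\mapsto\ip{\chi(z)}{v}$.

The first lemma is a known form of Agler's theorem.

\begin{lemma}\label{herglotz}
A function $f=1+2\sum p_k$ belongs to $\cP$ if and only if there are a
unitary operator $U$ on a Hilbert space $\cH=\cH_1\oplus\cH_2$ and a
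unit vector $v\in\cH$ such that
\begin{equation}\label{pk}
  p_k=\ip{\psi_k}{v}_\cH,\qquad \psi_k=(ZU)^kv,\qquad k\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{pk} holds, then $f=\ip{(I+ZU)(I-ZU)^{-1}v}{v}$, and this has
positive real part because $\|ZU\|<1$ on $\bbD^2$.

Conversely, let $f\in\cP$ and realize $\varphi=(f-1)/(f+1)$ as in
\eqref{real}. Then $D=0$. Unitarity gives $A^*A+C^*C=AA^*+BB^*=I$,
$A^*B=AC^*=0$, and $B^*B=CC^*=1$. Hence $U=A+BC$ is unitary, $v=C^*$
is a unit vector, and $Uv=B$. Since
$(I-UZ)(I-AZ)^{-1}B=(1-\varphi)B$, we obtain
\[
  \sum_{k\ge1}p_k=\frac{\varphi}{1-\varphi}=CZ(I-UZ)^{-1}B
  =\sum_{k\ge1}\ip{(ZU)^kv}{v}_\cH. \qedhere
\]
\end{proof}

For the rest of this section $f$, $U$, $v$ are as in
Lemma~\ref{herglotz}, and $\psi_0=v$. Thus $\|\psi_k\|=1$ for all $k$.
After adding a direct summand if necessary, we may assume that $\cH_1$
and $\cH_2$ are nonzero. Choose unit vectors $h_j\in\cH_j$ with
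$E_jv\in\bbC h_j$. Let $\cE$ be their span and let $\Pi$ be the
orthogonal projection onto $\cE$. Then $v\in\cE$, and $\Pi$ commutes
with $Z$.

The inequality $\|p_k\|_1\le\sqrt k$ contained in the next lemma is
the estimate behind Knese's bound \cite{Knese}. We need it in the form
of an identity.

\begin{lemma}\label{deficit}
For each $k\ge1$ there is a homogeneous polynomial $e_k$ of degree $k$,
with coefficients in $\cE$ and $\|e_k\|=1$, such that
\begin{equation}\label{sos}
  \sqrt k\,\|e_k-\psi_k\|^2=2\big(\sqrt k-\|p_k\|_1\big).
\end{equation}
Moreover, if $\chi$ is $Z$ times an $\cH$-valued homogeneous polynomial
of degree $k-1$, then
\begin{equation}\label{test}
  \sqrt k\,|\ip{\chi}{e_k}|\le\|\ip{\chi}{v}_\cH\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $v_{(k,0)}=E_1v$, $v_{(0,k)}=E_2v$, and $v_\alpha=v$ for the other
$k-1$ indices with $|\alpha|=k$. Write the coefficient of $z^\alpha$
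in $p_k$ as its modulus times a unimodular number $\epsilon_\alpha$, and
set $e_k=k^{-1/2}\sum\epsilon_\alpha v_\alpha z^\alpha$. Then
$\|e_k\|=1$. For $\chi=\sum\chi_\alpha z^\alpha$ as in the statement,
$\chi_{(k,0)}\in\cH_1$ and $\chi_{(0,k)}\in\cH_2$. Therefore
$\sqrt k\,\ip{\chi}{e_k}=\sum\bar\epsilon_\alpha\ip{\chi_\alpha}{v}$.
This proves \eqref{test}. It also shows that
$\sqrt k\,\ip{\psi_k}{e_k}=\|p_k\|_1$, which gives \eqref{sos}.
\end{proof}

We next split off from $U$ a unitary operator on $\cE$. What remains is
a direct rotation in the sense of Davis and Kahan \cite{DK}, written
here as a Cayley transform.

\begin{lemma}\label{rotation}
There are a unitary operator $W$ on $\cE$, a contraction
$X\colon\cE^\perp\to\cE$, and a unitary operator $u+y\mapsto u'+y'$ on
$\cE\oplus\cE^\perp$ such that
\begin{equation}\label{mid}
  \Pi U(u+y)=Wu',\qquad u'-u=X(y+y'),\qquad y'-y=-X^*(u+u').
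\end{equation}
If $X=0$, then $\cE$ reduces $U$.
\end{lemma}

\begin{proof}
Write $\Pi U(u+y)=W(Pu+Qy)$, where $W$ is unitary and $P\ge0$ on the
two-dimensional space $\cE$. Then $P^2+QQ^*=I$. Put $X=(I+P)^{-1}Q$,
so that $XX^*=(I-P)(I+P)^{-1}\le I$. The operator
$Y=\left(\begin{smallmatrix}0&X\\-X^*&0\end{smallmatrix}\right)$ is
skew-adjoint. Hence $(I-Y)^{-1}(I+Y)$ is unitary, and it satisfies the
last two equations in \eqref{mid}. Eliminating $y'$ from them gives
\[
  u'=(I+XX^*)^{-1}\big[(I-XX^*)u+2Xy\big]=Pu+Qy .
\]
If $X=0$, then $P=I$ and $Q=0$, so $\cE$ reduces $U$.
\end{proof}

We use the notation
\[
  u_k=\Pi\psi_k,\qquad y_k=\psi_k-u_k,\qquad \ell_k=\|y_k\|,\qquad
  \theta=\|X\|^2,\qquad x=\Pi Uv .
\]
Thus $u_1=Zx$ and $\|x\|^2=1-\ell_1^2$. When $x\ne0$ we also put
\[
  \mu=\big|\,\|E_1x\|^2-\|E_2x\|^2\big|\big/\|x\|^2 .
\]

\begin{lemma}\label{compare}
Assume that $\theta>0$, $x\ne0$, and $\mu<1$. Then
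\begin{equation}\label{crude}
  \ell_1^2\le4\theta,\qquad
  2\theta(1-\mu)(1-\ell_1^2)\le(1+\theta)^2(\ell_1+\ell_2)^2 .
\end{equation}
There are a number $s\ge0$ and a scalar multiple $x_0$ of $x$, with
$\|x_0\|^2=1-\ell_2^2-\theta s^2$, which have the following properties.

\noindent$(i)$ Put $\chi_k=(ZW)^{k-1}Zx_0$, $s_2=s$, and
$s_{k+1}=s_k+\ell_k+\ell_{k+1}$. Then
\[
  \|u_k-\chi_k\|\le\sqrt\theta\,s_k,\qquad k\ge2 .
\]

\noindent$(ii)$ We have
\[
  3\ell_1^2+\ell_2^2-\frac{s^2}2\ \ge\
  2\theta(1-\mu)(1-\ell_1^2)
  \Big[\frac1{1+\theta}-\frac1{3-\mu}\Big].
\]
\end{lemma}

\begin{proof}
Apply the unitary operator of Lemma~\ref{rotation} to each coefficient
of $\psi_k=u_k+y_k$, and call the result $u_k'+y_k'$. Then
$u_{k+1}=ZWu_k'$. Comparing norms gives $\|y_k'\|=\ell_{k+1}$, and so
by \eqref{mid}
\begin{equation}\label{step}
  \|u_k'-u_k\|\le\sqrt\theta\,(\ell_k+\ell_{k+1}).
\end{equation}
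Also $\ell_1=\|y_0'\|=\|X^*(u_0+u_0')\|\le2\sqrt\theta$.

Put $S=y_1+y_1'$, $V=y_1'-y_1$, and $G=-2X^*u_1$. By \eqref{mid},
\begin{equation}\label{G}
  u_1'=u_1+XS,\qquad G=V+X^*XS .
\end{equation}
The coefficients of $u_1$ are $E_jx\in\bbC h_j$, and
$\|X^*h_1\|^2+\|X^*h_2\|^2\ge\theta$. Hence
\begin{equation}\label{Glower}
  \|G\|^2=4\sum_{j=1}^2\|E_jx\|^2\|X^*h_j\|^2
  \ge2\theta(1-\mu)\|x\|^2>0 .
\end{equation}
Since $\|G\|\le(1+\theta)(\ell_1+\ell_2)$ by \eqref{G}, this completes
the proof of \eqref{crude}.

(i) Let $Zx_0$ be the orthogonal projection of $u_1'$ onto the line
$\bbC u_1$, and define $s$ by $\|u_1'-Zx_0\|=\sqrt\theta\,s$. Since
$\|u_1'\|^2=1-\ell_2^2$, the norm of $x_0$ is as stated. The estimate
for $k=2$ follows from $u_2-\chi_2=ZW(u_1'-Zx_0)$. For larger $k$ use
$u_{k+1}-\chi_{k+1}=ZW(u_k'-\chi_k)$, \eqref{step}, and induction.

(ii) Let $\gamma=|\ip{S}{G}|/\|G\|$, so that $\gamma\le\|S\|$. By
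\eqref{G} and \eqref{Glower},
\[
  \theta s^2=\|XS\|^2-\frac{|\ip{XS}{u_1}|^2}{\|u_1\|^2}
  =\|XS\|^2-\frac{\gamma^2\|G\|^2}{4\|x\|^2}
  \le\theta\Big(\|S\|^2-\frac{1-\mu}2\,\gamma^2\Big).
\]
Next, $\|G\|\le\|V\|+\sqrt\theta\,\|XS\|$, so that
$\|G\|^2\le(1+\theta)(\|V\|^2+\|XS\|^2)$. Since $2y_1=S-V$ and
$2y_1'=S+V$,
\begin{align*}
  3\ell_1^2+\ell_2^2&=\|S\|^2+\|V\|^2-\re\ip{S}{V}\\
  &=\|S\|^2+\|V\|^2+\|XS\|^2-\re\ip{S}{G}
  \ \ge\ \|S\|^2+\frac{\|G\|^2}{1+\theta}-\gamma\|G\| .
\end{align*}
Consequently
\[
  3\ell_1^2+\ell_2^2-\frac{s^2}2
  \ge\frac{\|G\|^2}{1+\theta}-\gamma\|G\|+\frac{3-\mu}4\,\gamma^2
  \ge\|G\|^2\Big[\frac1{1+\theta}-\frac1{3-\mu}\Big].
\]
The bracket is nonnegative because $\theta\le1$ and $\mu\le1$. Now
apply \eqref{Glower}.
\end{proof}

\section{Realizations of dimension two}\label{S:two}

In this section $\cH=\bbC^2$ and $Z=\operatorname{diag}(z_1,z_2)$. Let
$W_a=\left(\begin{smallmatrix}a&-b\\b&a\end{smallmatrix}\right)$, and
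write
\[
  g(z)=\frac1{1-a(z_1+z_2)+z_1z_2}=\sum g_{mn}z_1^mz_2^n .
\]
The numbers $g_{mn}=g_{nm}$ are real, and they satisfy the recursion
\eqref{rec} for all $(m,n)\ne(0,0)$. We have
\[
  (I-ZW_a)^{-1}=g(z)\begin{pmatrix}1-az_2&-bz_1\\bz_2&1-az_1\end{pmatrix}
  =\sum M_{mn}z_1^mz_2^n,
\]
where
\begin{equation}\label{M}
  M_{mn}=\begin{pmatrix}g_{mn}-ag_{m,n-1}&-bg_{m-1,n}\\
  bg_{m,n-1}&g_{mn}-ag_{m-1,n}\end{pmatrix}.
\end{equation}
For $v_*=(1,-i)/\sqrt2$ we find that
$2\ip{(I-ZW_a)^{-1}v_*}{v_*}-1=f_a$. Thus $f_a\in\cP$ and
$c_{mn}=\ip{M_{mn}v_*}{v_*}$. By Lemma~\ref{deficit},
$N_k(a)\le\sqrt k$, and clearly $N_1(a)=1$. The left side of \eqref{R}
is therefore a continuous and strictly increasing function of
$R\in[0,1)$. It vanishes at $0$ and is at least $R$, so \eqref{R} has
exactly one solution.

Among realizations of dimension two, the functions $f_a$ are extremal
in each degree separately.

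\begin{theorem}\label{two}
Let $W$ be a unitary $2\times2$ matrix and let $a=|W_{11}|$. For all
unit vectors $\xi,\eta\in\bbC^2$ and every $k\ge1$,
\[
  \|\ip{(ZW)^k\xi}{\eta}_\cH\|_1\le N_k(a).
\]
\end{theorem}

The proof depends on an inequality of Tur\'an type.

\begin{lemma}\label{turan}
For all $m,n\ge0$ we have $\det M_{mn}\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{turan}]
Put $\tau_{mn}=g_{m-1,n}g_{m,n-1}-g_{mn}g_{m-1,n-1}$. By \eqref{M} and
the recursion, $\det M_{mn}=\tau_{mn}$ for $(m,n)\ne(0,0)$, while
$M_{00}=I$. Also $\tau_{mn}=0$ when $mn=0$. By induction it is enough
to prove that
\begin{equation}\label{cd}
  (m+1)(n+1)\tau_{m+1,n+1}-mn\,\tau_{mn}=b^2(m+n+1)\,g_{mn}^2 .
\end{equation}
Both $\partial_1g+z_2\partial_2(z_2g)$ and
$a(z_1\partial_1+z_2\partial_2+1)g$ are equal to $a(1-z_1z_2)g^2$. Put
$N=m+n+1$. Comparing coefficients and using symmetry, we obtain
\begin{align*}
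  (m+1)g_{m+1,n}&=aNg_{mn}-n\,g_{m,n-1},\\
  (n+1)g_{m,n+1}&=aNg_{mn}-m\,g_{m-1,n}.
\end{align*}
Let $T=n\,g_{m,n-1}+m\,g_{m-1,n}$. The product of these two relations is
\[
  (m+1)(n+1)g_{m+1,n}g_{m,n+1}-mn\,g_{m-1,n}g_{m,n-1}
  =a^2N^2g_{mn}^2-aNTg_{mn}.
\]
Next express $g_{m+1,n+1}$ and $g_{m-1,n-1}$ by the recursion at
$(m+1,n+1)$ and at $(m,n)$. The same two relations then give
\[
  (m+1)(n+1)g_{m+1,n+1}-mn\,g_{m-1,n-1}
  =\big(a^2N(N+1)-N\big)g_{mn}-aNT .
\]
Multiplying this by $g_{mn}$ and subtracting it from the previous
equation yields \eqref{cd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Write $W=D_1W_aD_2$ with diagonal unitary matrices $D_1,D_2$. Then
$(ZW)^k=D_2^{-1}(D_2D_1ZW_a)^kD_2$. A rotation of the variables does
not change $\|\cdot\|_1$, so we may assume that $W=W_a$.

By Lemma~\ref{turan}, the real matrix $M_{mn}$ can be written as
$O_1\operatorname{diag}(\sigma_1,\sigma_2)O_2$, where $O_1,O_2$ are
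rotations and $\sigma_1,\sigma_2\ge0$. By \eqref{M},
$M_{nm}=W_0M_{mn}W_0^{-1}$. Since $W_0$ commutes with rotations,
$M_{nm}=O_1\operatorname{diag}(\sigma_2,\sigma_1)O_2$. The
Cauchy--Schwarz inequality now gives
\[
  |\ip{M_{mn}\xi}{\eta}|+|\ip{M_{nm}\xi}{\eta}|\le\sigma_1+\sigma_2 .
\]
The vector $v_*$ is an eigenvector of every rotation, and so
$|c_{mn}|=(\sigma_1+\sigma_2)/2$. Summing over $m+n=k$ proves the
theorem.
\end{proof}

The next lemma contains all of the numerical information that we need
about the functions $N_k$. Set
\[
  \Delta_*=2\sum_{k=1}^\infty\sqrt k\,R^k-1 .
\]
By \eqref{R}, $\Delta_*$ is the minimum over $a$ of
$2\sum_{k\ge2}(\sqrt k-N_k(a))R^k$.

\begin{lemma}\label{numbers}
We have $0.3026<R<0.30283$ and $0.01089\le\Delta_*\le0.01188$. For all
$a\in[0,1]$ and $r\ge0.3026$,
\begin{equation}\label{head}
  2\sum_{k=2}^5\big(\sqrt k-N_k(a)\big)r^k\ge0.01089 .
\end{equation}
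\end{lemma}

\begin{proof}
By \eqref{rec}, the numbers $\hat c_{mn}=\hat c_{nm}=c_{mn}/(a+ib)$ are
given by $\hat c_{k0}=a^{k-1}/2$ and
\begin{gather*}
  \hat c_{11}=ib,\qquad \hat c_{21}=-\tfrac12b^2+iab,\qquad
  \hat c_{31}=-ab^2+ia^2b,\\
  \hat c_{22}=-ab^2+ib(2a^2-1),\qquad
  \hat c_{41}=-\tfrac32a^2b^2+ia^3b,\\
  \hat c_{32}=\tfrac12b^2(1-4a^2)+iab(3a^2-2).
\end{gather*}
In terms of $t=a^2$,
\begin{align*}
  N_2&=\sqrt t+\sqrt{1-t},\qquad\qquad N_3=t+\sqrt{1+2t-3t^2},\\
  N_4&=\sqrt{t^3}+\sqrt{4t-4t^2}+\sqrt{1-4t+6t^2-3t^3},\\
  N_5&=t^2+\sqrt{9t^2-14t^3+5t^4}+\sqrt{1+6t-31t^2+44t^3-20t^4}.
\end{align*}
Put $h=t-0.6\in[-0.6,0.4]$. We claim that
$N_k\le\alpha_k+\beta_kh+\gamma_kh^2$, where $\alpha_k$ and $\beta_k$
are the values of $N_k$ and $dN_k/dt$ at $t=0.6$. These values,
rounded, and the constants $\gamma_k$ are as follows:
\[
\begin{array}{c|rrrr}
  k&2&3&4&5\\ \hline
  \alpha_k&1.407052&1.658301&1.779218&1.882812\\
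  \beta_k&-0.14507&0.24407&0.69389&0.39096\\
  \gamma_k&-0.7&-1.29&4&6
\end{array}
\]
For $k=2,3$ the claim follows from $d^2N_2/dt^2\le-\sqrt2$ and
$d^2N_3/dt^2=-4(1+2t-3t^2)^{-3/2}\le-2.59$. For $k=4,5$ we apply
$\sqrt P\le(P+P_0)/(2\sqrt{P_0})$ to each radicand $P$, where $P_0$ is
its value at $t=0.6$. For the five radicands, in order, $P_0$ is
$0.216$, $0.96$, $0.112$, $0.864$, $0.352$, and the terms of order at
least two in $h$ are $h^2$ times
\[
  1.8+h,\quad -4,\quad 0.6-3h,\quad -5.4-2h+5h^2,\quad 5-4h-20h^2 .
\]
These are at most $2.2$, $-4$, $2.4$, $0$, $5.2$, and the claim follows.

For $r=0.3026$, with sums over $2\le k\le5$, we have
\[
  \sum(\sqrt k-\alpha_k)r^k>0.005446,\quad
  \Big|\sum\beta_kr^k\Big|<0.0003,\quad \sum\gamma_kr^k<-0.05 .
\]
Since $0.0003|h|-0.05h^2<10^{-6}$, this proves \eqref{head} for
$r=0.3026$. The terms in \eqref{head} are nonnegative, so it also holds
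for larger $r$. As $\sum_{k\ge1}\sqrt k\,(0.3026)^k<0.5054$, it follows
that $R>0.3026$, and then that $\Delta_*\ge0.01089$.

For $t=0.6$, five more steps of \eqref{rec} give the following rounded
values of $|c_{k-j,j}|$ and lower bounds for $N_k$:
\[
\begin{array}{c|cccccc|c}
 k&j=0&1&2&3&4&5&N_k>\\ \hline
 6&.13943&.43598&.29394&.30463&&&2.043\\
 7&.10800&.40088&.30263&.29665&&&2.216\\
 8&.08366&.36144&.32092&.27892&.25675&&2.346\\
 9&.06480&.32038&.34289&.26004&.22964&&2.435\\
 10&.05019&.27997&.36144&.23952&.22146&.22347&2.528
\end{array}
\]
Hence $\sum_{k=1}^{10}N_k\,(0.30283)^k>0.500003$ at $t=0.6$, and so
$R<0.30283$. Finally $\sum_{k\ge1}\sqrt k\,(0.30283)^k<0.50594$, which
gives $\Delta_*\le0.01188$.
\end{proof}

\section{The Bohr radius of the bidisk}\label{S:bohr}

We can now state the main results.

\begin{theorem}\label{main}
Let $f=1+2\sum_{k\ge1}p_k$ belong to $\cP$. Then
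\begin{equation}\label{mainineq}
  \sum_{k=1}^\infty\|p_k\|_1R^k\le\frac12 .
\end{equation}
If equality holds, then $f$ has a representation \eqref{pk} with
$\dim\cH_1=\dim\cH_2=1$.
\end{theorem}

\begin{theorem}\label{bohr}
The Bohr radius of the bidisk is the number $R$ defined by \eqref{R}.
\end{theorem}

The second theorem follows from the first by a classical argument.

\begin{proof}[Proof of Theorem~\ref{bohr}]
Let $\varphi=\sum a_\alpha z^\alpha$ be bounded by one on $\bbD^2$. We
may assume that $0\le a_0<1$. Then $(1-\varphi)/(1-a_0)\in\cP$, and
\eqref{mainineq} says that
$\sum_{\alpha\ne0}|a_\alpha|R^{|\alpha|}\le1-a_0$. Thus $K_2\ge R$.

If $R<r<1$, choose $a$ with $\sum_{k\ge1}N_k(a)r^k>\frac12$. For
$\epsilon>0$ the function
$(1-\epsilon f_a)/(1+\epsilon f_a)=\sum a_\alpha(\epsilon)z^\alpha$ is
bounded by one. As $\epsilon\to0$, we have
$(a_0(\epsilon)-1)/\epsilon\to-2$ and
$a_\alpha(\epsilon)/\epsilon\to-4c_\alpha$ for $\alpha\ne0$. By Fatou's
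lemma, $\sum|a_\alpha(\epsilon)|r^{|\alpha|}>1$ for small $\epsilon$.
Thus $K_2\le R$.
\end{proof}

Three lemmas are needed for Theorem~\ref{main}. We use the notation of
\S\ref{S:general} and put $w_k=\sqrt k\,R^k$. Since $e_k$ has
coefficients in $\cE$, Lemma~\ref{deficit} gives
\begin{equation}\label{Delta}
  \Delta:=2\sum_{k\ge1}\big(\sqrt k-\|p_k\|_1\big)R^k
  =\sum_{k\ge1}w_k\big(\|e_k-u_k\|^2+\ell_k^2\big).
\end{equation}
The inequality \eqref{mainineq} is the same as $\Delta\ge\Delta_*$. In
the three lemmas we assume that
\begin{equation}\label{assume}
  \Delta\le\Delta_*\qquad\text{and}\qquad\theta>0 ,
\end{equation}
and we shall then derive a contradiction. The bounds for $R$ and
$\Delta_*$ in Lemma~\ref{numbers} are used throughout.

\begin{lemma}\label{apriori}
Under \eqref{assume}, $\ell_1^2\le0.04$, $\mu\le\frac12$, and
$\theta\le\frac15$.
\end{lemma}

\begin{proof}
Put $\delta_k=(k-\|p_k\|_1^2)^{1/2}$. Then
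$\delta_k^2/\sqrt k\le2(\sqrt k-\|p_k\|_1)$, and hence
\begin{equation}\label{budget}
  R\,\delta_1^2+2^{-1/2}R^2\delta_2^2\le0.01188 .
\end{equation}
In particular $\delta_1\le0.2$. Since $\|p_1\|_1\le\|x\|$, we have
$\ell_1\le\delta_1\le0.2$. Thus $x\ne0$.

Choose $\alpha,\beta\in[0,\pi/2]$ with $\|E_1Uv\|=\cos\alpha$ and
$\|E_1v\|=\cos\beta$. Then $\|p_1\|_1\le\cos(\alpha-\beta)$. Also
\[
  \|p_2\|_1\le\sum_{i,j}|\ip{UE_jUv}{E_iv}|
  =\sum_{i,j}\|E_iv\|\,|\Gamma_{ij}|\,\|E_jUv\|
\]
for a $2\times2$ contraction $\Gamma$. The last expression is convex
in $\Gamma$, and $\Gamma$ is a convex combination of unitary matrices.
For a unitary matrix the expression has the form
$a\cos(\alpha-\beta)+b\sin(\alpha+\beta)$ with $a^2+b^2=1$. Therefore
$\|p_2\|_1^2\le1+\sin^2(\alpha+\beta)$. It follows that
\[
  |\cos2\alpha|\le|\sin(\alpha-\beta)|+|\cos(\alpha+\beta)|
  \le\delta_1+\delta_2 .
\]
The numbers $\|E_jUv\|^2-\|E_jx\|^2$ are nonnegative and have sum
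$\ell_1^2$. Hence $\mu(1-\ell_1^2)\le\delta_1+\delta_2+\ell_1^2$. To
prove that $\mu\le\frac12$ it is thus enough to show that
$\delta_1+\delta_2+\frac32\ell_1^2\le\frac12$. The left side is at most
$1.3\,\delta_1+\delta_2$. By \eqref{budget} and the Cauchy--Schwarz
inequality,
\[
  (1.3\,\delta_1+\delta_2)^2
  \le0.01188\Big(\frac{1.69}R+\frac{\sqrt2}{R^2}\Big)
  \le0.01188\cdot21.03<\frac14 .
\]

Finally, \eqref{Delta} gives
$(\ell_1+\ell_2)^2\le0.01188\,(w_1^{-1}+w_2^{-1})<0.132$. By
\eqref{crude}, $\theta/(1+\theta)^2\le0.132/0.96<5/36$. As
$\theta\le1$, this implies that $\theta<\frac15$.
\end{proof}

We may now take $s$, $s_k$, $x_0$, and $\chi_k$ as in
Lemma~\ref{compare}. For $k\ge2$ put
\[
  \nu_k=\frac{\|\ip{(ZW)^{k-1}Zx}{v}_\cH\|_1}{\|x\|},\qquad
  d_k=2(\sqrt k-\nu_k)R^k .
\]
Let $\kappa_k=10$ for $2\le k\le5$ and $\kappa_k=20$ for $k\ge6$, and set
\[
  \Sigma=\sum_{k\ge2}\frac{d_k}{1+\kappa_k\theta}\,.
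\]

\begin{lemma}\label{sigma}
Under \eqref{assume}, every $d_k$ is nonnegative, and
\[
  (1+10\theta)(\Delta_*-\Sigma)\le0.129\,\theta-0.027\mu^2 .
\]
\end{lemma}

\begin{proof}
Identify $\cE$ with $\bbC^2$ by means of $h_1,h_2$, and let
$a=|W_{11}|$. By Theorem~\ref{two}, $\nu_k\le N_k(a)\le\sqrt k$. We
first show that
\begin{equation}\label{dsum}
  \sum_{k=2}^5d_k\ge0.01089+0.027\mu^2,\qquad
  \sum_{k=2}^\infty d_k\ge\Delta_*+0.027\mu^2 .
\end{equation}
Put $\xi_j=\|E_jx\|/\|x\|$, so that
$2\xi_1\xi_2=\sqrt{1-\mu^2}\le1-\mu^2/2$. Then
\[
  \nu_2^2\le(a\xi_1+b\xi_2)^2+(b\xi_1+a\xi_2)^2\le1+ab\,(2-\mu^2).
\]
With $q=\max(ab,0.4)$ it follows that
\[
  \nu_2\le\sqrt{1+2q}-\frac{q\,\mu^2}{2\sqrt{1+2q}}
  \le\sqrt{1+2q}-0.149\mu^2,
\]
and so $d_2\ge2(\sqrt2-\sqrt{1+2q})R^2+0.027\mu^2$. If $ab\ge0.4$, then
$\sqrt{1+2q}=N_2(a)$, and \eqref{dsum} follows from \eqref{head} and the
description of $\Delta_*$ as a minimum. If $ab<0.4$, then
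$d_2\ge0.013+0.027\mu^2$, which by itself gives \eqref{dsum}.

Write $H=0.01089$. The number $\Sigma$ is a combination of the two sums
in \eqref{dsum} with the positive coefficients
$(1+10\theta)^{-1}-(1+20\theta)^{-1}$ and $(1+20\theta)^{-1}$. Hence
\[
  \Sigma\ge\frac{H+0.027\mu^2}{1+10\theta}+\frac{\Delta_*-H}{1+20\theta}.
\]
Since $\Delta_*\ge H$, we get
$(1+10\theta)(\Delta_*-\Sigma)\le(20\Delta_*-10H)\theta-0.027\mu^2$.
Finally, $20\Delta_*-10H\le0.1287$.
\end{proof}

\begin{lemma}\label{tail}
Under \eqref{assume},
\[
  \sum_{k\ge3}w_k\Big(\frac{s_k^2}{\kappa_k}-\ell_k^2\Big)
  \le0.01405\,(s+\ell_2)^2 .
\]
\end{lemma}

\begin{proof}
Let $\kappa>1$, $\lambda\ge0$, and $\kappa-1-4\kappa\lambda>0$.
Maximizing a quadratic function of $\ell$ shows that for all real
$\sigma$ and $\ell$,
\begin{equation}\label{quad}
  \frac{(\sigma+\ell)^2}\kappa+\lambda(\sigma+2\ell)^2-\ell^2
  \le F_\kappa(\lambda)\,\sigma^2,\qquad
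  F_\kappa(\lambda)=\frac{1+(\kappa-1)\lambda}{\kappa-1-4\kappa\lambda}.
\end{equation}
Define $q_k$ and $\lambda_k$ by the first two rows of the following
table. The last row is rounded.
\[
\begin{array}{c|cccc}
  k&3&4&5&\ge6\\ \hline
  q_k&0.3497&0.3386&0.3318&0.3271\\
  \lambda_k&0.292&0.225&0.168&0.098\\
  F_{\kappa_k}(q_k\lambda_{k+1})&0.29186&0.22484&0.16789&0.09790
\end{array}
\]
Thus $w_{k+1}\le q_kw_k$ and
$F_{\kappa_k}(q_k\lambda_{k+1})\le\lambda_k$. Put
$\sigma_k=s_{k-1}+\ell_{k-1}$ for $k\ge3$. Then $s_k=\sigma_k+\ell_k$
and $\sigma_{k+1}=\sigma_k+2\ell_k$. By \eqref{quad},
\[
  w_k\Big(\frac{s_k^2}{\kappa_k}-\ell_k^2\Big)
  \le w_k\lambda_k\sigma_k^2-w_{k+1}\lambda_{k+1}\sigma_{k+1}^2 .
\]
The series converges because $s_k=O(k)$. By telescoping, its sum is at
most $w_3\lambda_3\sigma_3^2$, and $w_3\lambda_3\le0.01405$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
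Suppose that \eqref{assume} holds. Let $\rho=\|x_0\|$, so that
$\|\chi_k\|=\rho$. By \eqref{test} and the inequality
$2\rho\le1+\rho^2$, for $k\ge2$ we have
\[
  w_k\|e_k-\chi_k\|^2
  \ge w_k\Big(1+\rho^2-\frac{2\rho\,\nu_k}{\sqrt k}\Big)
  \ge\frac{1+\rho^2}2\,d_k .
\]
On the other hand, Lemma~\ref{compare}(i) and the Cauchy--Schwarz
inequality give
\[
  \|e_k-\chi_k\|^2\le\big(\|e_k-u_k\|+\sqrt\theta\,s_k\big)^2
  \le(1+\kappa_k\theta)\Big(\|e_k-u_k\|^2+\frac{s_k^2}{\kappa_k}\Big).
\]
Insert these estimates in \eqref{Delta}, discard the term
$w_1\|e_1-u_1\|^2$, and use Lemma~\ref{tail}. The result is
\[
  \Delta\ge\frac{1+\rho^2}2\,\Sigma+w_1\ell_1^2+w_2\ell_2^2
  -\frac{w_2}{10}\,s^2-0.01405\,(s+\ell_2)^2 .
\]
Since $\rho^2=1-\ell_2^2-\theta s^2$ and $\theta\le\frac15$,
\[
  \frac{1+\rho^2}2\,\Sigma
  \ge\min(\Sigma,\Delta_*)-0.00594\big(\ell_2^2+\tfrac15s^2\big).
\]
Moreover $(s+\ell_2)^2\le\frac52s^2+\frac53\ell_2^2$, $w_1\ge0.3$, and
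$0.12949\le w_2\le0.1297$. After these substitutions the coefficient of
$\ell_2^2$ is at least $0.1001$ and that of $s^2$ is at least $-0.0493$.
Therefore
\begin{equation}\label{almost}
  \Delta\ge\min(\Sigma,\Delta_*)+\Omega,\qquad
  \Omega=\frac1{10}\Big(3\ell_1^2+\ell_2^2-\frac{s^2}2\Big).
\end{equation}

We estimate $\Omega$ by Lemma~\ref{compare}(ii). Since
$(1-\mu)/(3-\mu)\le\frac13-\frac29\mu$ and $\theta\le\frac15$,
\[
  (1-\mu)\Big[\frac1{1+\theta}-\frac1{3-\mu}\Big]
  \ge\frac{2-\theta}{3(1+\theta)}
  \Big(1-\frac{7-2\theta}{6-3\theta}\,\mu\Big)
  \ge\frac{2-\theta}{3(1+\theta)}\Big(1-\frac54\mu\Big).
\]
For $\theta\le\frac15$ we also have
$(2-\theta)(1+10\theta)\ge2(1+\theta)(1+\frac{25}4\theta)$. Hence
\[
  (1+10\theta)\,\Omega\ge\tfrac2{15}(1-\ell_1^2)
  \big(1+\tfrac{25}4\theta\big)\,\theta\,\big(1-\tfrac54\mu\big).
\]
We claim that
$\frac2{15}(1-\ell_1^2)(1+\frac{25}4\theta)\ge0.129+0.7\,\theta$. If
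$\theta\ge0.01$, then $\ell_1^2\le0.04$ makes the left side at least
$0.128+0.8\,\theta$. If $\theta\le0.01$, then $\ell_1^2\le4\theta$ makes
it at least $\frac2{15}(1+2\theta)$. The claim follows in both cases.
Since $1-\frac54\mu\ge\frac38$, we conclude that $\Omega>0$ and
\[
  (1+10\theta)\,\Omega\ge0.129\,\theta-0.16125\,\mu\theta+0.2625\,\theta^2 .
\]
Together with Lemma~\ref{sigma} this gives
\[
  (1+10\theta)(\Sigma+\Omega-\Delta_*)
  \ge0.2625\,\theta^2-0.16125\,\mu\theta+0.027\mu^2 .
\]
The quadratic form on the right is positive definite, because
$0.16125^2<0.0261$ and $4\cdot0.2625\cdot0.027>0.0283$. Thus both
$\Sigma+\Omega$ and $\Delta_*+\Omega$ exceed $\Delta_*$. By
\eqref{almost}, $\Delta>\Delta_*$, contrary to \eqref{assume}.

We have shown that $\Delta\le\Delta_*$ implies $\theta=0$. In that case
$\cE$ reduces $U$ by Lemma~\ref{rotation}, and \eqref{pk} holds with
$\cH$ and $U$ replaced by $\cE$ and $W$. Theorem~\ref{two} and
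\eqref{R} then give \eqref{mainineq}. This proves both assertions.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\subsection*{Extremal functions}
In one variable, the problem corresponding to Theorem~\ref{main} is
solved by $(1+z)/(1-z)$, whose state space has dimension one.
Theorem~\ref{main} shows that on the bidisk one dimension for each
variable is again enough. Every extremal function is rational, of
degree at most one in each variable, and $f_a$ is extremal whenever $a$
attains the maximum in \eqref{R}. Since $0\le N_k(a)\le\sqrt k$, the
series in \eqref{R} converges geometrically and uniformly in $a$. Thus
\eqref{rec} can be used to compute $K_2$ to any accuracy.

\subsection*{Some open problems}
\mbox{}

\noindent 1. We have not shown that the maximum in \eqref{R} is
attained at only one point, and we do not know whether $R$ has a
simpler description.

\noindent 2. For $d\ge3$ the functions with a unitary realization form
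the Schur--Agler class, and the associated radius is the Bohr--Agler
radius of \cite{Knese}. Is it determined by realizations of dimension
$d$? Lemmas \ref{deficit} and \ref{rotation} have analogs for all $d$,
but Theorem~\ref{two} uses special properties of $2\times2$ matrices.

\noindent 3. The value of $K_d$ for $d\ge3$ remains unknown. Our method
does not apply to it directly, since a function bounded by one on
$\bbD^d$ need not have a unitary realization.

\begin{thebibliography}{99}

\bibitem{Agler}
J.~Agler, \emph{On the representation of certain holomorphic functions
defined on a polydisc}, Topics in operator theory: Ernst D.~Hellinger
memorial volume, Oper. Theory Adv. Appl., vol.~48, Birkh\"auser, 1990,
pp.~47--66.

\bibitem{AM}
J.~Agler and J.~E. McCarthy, \emph{Pick interpolation and Hilbert
function spaces}, Amer. Math. Soc., 2002.

\bibitem{AMP}
V.~Allu, R.~Manna, and S.~Pal, \emph{Bohr radius for Schur--Agler
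class}, arXiv:2612.13534.

\bibitem{ADR}
J.~M. Anderson, M.~A. Dritschel, and J.~Rovnyak, \emph{Schwarz--Pick
inequalities for the Schur--Agler class on the polydisk and unit ball},
Comput. Methods Funct. Theory \textbf{8} (2008), 339--361.

\bibitem{BPWW}
R.~Baran, P.~Pikul, H.~J. Woerdeman, and M.~Wojtylak, \emph{Contractive
realization theory for the annulus and other intersections of discs on
the Riemann sphere}, preprint, 2025.

\bibitem{BPS}
F.~Bayart, D.~Pellegrino, and J.~B. Seoane-Sep\'ulveda, \emph{The Bohr
radius of the $n$-dimensional polydisk is equivalent to
$\sqrt{(\log n)/n}$}, Adv. Math. \textbf{264} (2014), 726--746.

\bibitem{BK}
H.~P. Boas and D.~Khavinson, \emph{Bohr's power series theorem in
several variables}, Proc. Amer. Math. Soc. \textbf{125} (1997),
2975--2979.

\bibitem{Bohr}
H.~Bohr, \emph{A theorem concerning power series}, Proc. London Math.
Soc. (2) \textbf{13} (1914), 1--5.

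\bibitem{DK}
C.~Davis and W.~M. Kahan, \emph{The rotation of eigenvectors by a
perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{const}
D.~Davis, P.~Ivanisvili, T.~Tao, and contributors, \emph{Optimization
constants in mathematics}, online repository, 2026.

\bibitem{DFOOS}
A.~Defant, L.~Frerick, J.~Ortega-Cerd\`a, M.~Ouna\"\i es, and K.~Seip,
\emph{The Bohnenblust--Hille inequality for homogeneous polynomials is
hypercontractive}, Ann. of Math. (2) \textbf{174} (2011), 485--497.

\bibitem{Knese}
G.~Knese, \emph{Three radii associated to Schur functions on the
polydisk}, Proc. Amer. Math. Soc. Ser. B \textbf{12} (2025), 48--63.

\end{thebibliography}

\end{document}
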